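# Boundary Blow-up and the Limits of the $W^n_p$-Theory of Stochastic Parabolic Systems on $C^1$-domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the weighted $W^n_2$-theory of stochastic parabolic systems on domains does not extend to all $p$, even for transport noise, for which the whole-space theory holds for every $p\ge2$. Suppose that the coefficients are constant and that the symbol has a non-real eigenvalue. On every bounded $C^1$-domain, strong transport noise then makes solutions with smooth data almost surely unbounded near the boundary. Noise of any positive strength destroys solvability for large $p$, for every weight that encodes the Dirichlet condition. For random coefficients we find the critical exponent: the theory fails for every $p>4$ on the half space, and on the half line it holds for $2\le p<4$ in an optimal open range of weights.

## 1. Introduction

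We study the zero Dirichlet problem for the system
$$
\begin{aligned}
du&=\big(A^{ij}u_{x^ix^j}+\tfrac12\sigma^i_m\sigma^j_m u_{x^ix^j}+f\big)dt+(\sigma^i_mu_{x^i}+g_m)\,dw^m_t,\quad t>0,\ x\in\mathcal O\subset\mathbb R^d,\\
u(0)&=u_0 .
\end{aligned}\tag{1.1}
$$
Here $u$ is $\mathbb R^{d_1}$-valued, the $A^{ij}$ are real $d_1\times d_1$ matrices, the $\sigma^i=(\sigma^i_m)\in\ell_2$ are sequences of real numbers, and the $w^m$ are independent Wiener processes. The coefficients are bounded, predictable and independent of $x$, and for some $\delta>0$
$$
\xi_i^*A^{ij}\xi_j\ge\delta\sum_i|\xi_i|^2,\qquad \xi_1,\dots,\xi_d\in\mathbb R^{d_1}.\tag{1.2}
$$
The noise moves all components by the same random translation. For (1.1), condition (1.2) is exactly the stochastic parabolicity condition of Kim and Lee [8].

Single equations have a satisfactory theory. Krylov [10] treated $\mathbb R^d$. On the half space and on $C^1$-domains, Krylov and Lototsky [13] and Kim [7] proved unique solvability in the weighted spaces $\mathfrak H^\gamma_{p,\theta}$ for all $p\ge2$ and, at least, $d-2+p\le\theta<d-1+p$. Krylov [11] showed that the boundary Hölder exponent can be arbitrarily small. It is nevertheless positive, by results of Krylov [12] and Gerencsér [6]. Tangential noise allows Schauder estimates up to the boundary [4].

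For systems, Kim and Lee [8] built the $W^n_2$-theory on $C^1$-domains. They named the $W^n_p$-theory as their aim and left the sharpness of their weights open. An obstruction was later found in the whole space: if the $\sigma^i_m$ are matrices, the parabolicity condition must depend on $p$ (see [3], [9], [5]). This obstruction is absent for (1.1), whose theory without boundary holds for every $p\geq 2$ (see [9], [16], [1]).

We prove that the boundary is a second, independent obstruction.

* **Solutions can be unbounded** (Theorem 4.2(i)). Let the $A^{ij}$ be constant and let the symbol $A^{ij}\xi^i\xi^j$ have a non-real eigenvalue for some $\xi\in\mathbb R^d$. On any bounded $C^1$-domain, strong noise makes solutions with smooth data almost surely unbounded. For example, let $a\notin\mathbb R$, $\operatorname{Re}a>0$, and let $\sigma$ be large. Then the solution of
$$du=au_{xx}\,dt+\sigma u_x\circ dw_t,\qquad u(t,0)=u(t,\pi)=0,\qquad u_0=\sin x,$$
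is almost surely unbounded on $(0,T)\times(0,\pi)$ for every $T>0$.
* **No weight restores the theory** (Theorem 4.2(ii)). For the same systems, noise of any positive strength destroys solvability for all large $p$ and all $\theta\le d-1+p$.
* **The critical exponent is $4$** (Theorem 3.1). With random coefficients, solvability on $\mathbb R^d_+$ can fail whenever $\theta<d-3+3p/2$. For $p>4$ this covers all $\theta\le d-1+p$. Conversely, for $d=1$ every system (1.1) is uniquely solvable if $3p/2-2<\theta<p$.

As in [11], we view (1.1) as a deterministic system in a randomly moving domain. When the boundary advances quickly and retreats, it leaves a jump in the solution. With a non-real diffusion constant, the smoothed jump overshoots its original height. The boundary later returns and cuts the solution at the overshoot, and the process repeats on a smaller scale. A branching argument shows that it can repeat forever.

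Singular complex-valued solutions of deterministic parabolic equations were constructed by Mooney [15] and, for $d=1$, by Auscher, Egert and Kosmala [2]. Their singularities are interior and are caused by rough coefficients, whereas our solutions are smooth in $x$ in the interior. Section 3 shares with [15] the use of self-similar solutions that are almost as singular as the energy inequality permits.

Section 2 contains definitions and three lemmas. Section 3 treats the half space, and Section 4 treats $C^1$-domains.

We write $x=(x^1,x')$, $\mathbb R^d_+=\{x^1>0\}$, $e_1=(1,0,\dots,0)$, $B_r=\{|x|<r\}$ and $\rho(x)=\operatorname{dist}(x,\partial\mathcal O)$. Repeated indices are summed, $\|\cdot\|$ is the $L_2$-norm in space unless another space is indicated, and $N$ denotes constants that may change from line to line. A complex equation is regarded as a real system with $d_1=2$.

## 2. Solutions and auxiliary results

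The filtration satisfies the usual conditions, and $\mathcal O$ is $\mathbb R^d_+$ or a bounded $C^1$-domain. We use the spaces of [8], in which $\psi$ is a regularized distance comparable to $\rho$. For integers $n\ge0$,
$$\|u\|^p_{H^n_{p,\theta}}\sim\sum_{|\alpha|\le n}\int_{\mathcal O}|\rho^{|\alpha|}D^\alpha u|^p\rho^{\theta-d}dx .$$
The space $\mathbb H^\gamma_{p,\theta}(T)$ consists of the predictable elements of $L_p(\Omega\times(0,T);H^\gamma_{p,\theta})$, and $U^\gamma_{p,\theta}=\psi^{1-2/p}L_p(\Omega,\mathcal F_0;H^{\gamma-2/p}_{p,\theta})$. If $du=F\,dt+G_m\,dw^m_t$, then
$$\|u\|_{\mathfrak H^{\gamma+2}_{p,\theta}(T)}=\|\psi^{-1}u\|_{\mathbb H^{\gamma+2}_{p,\theta}(T)}+\|\psi F\|_{\mathbb H^{\gamma}_{p,\theta}(T)}+\|G\|_{\mathbb H^{\gamma+1}_{p,\theta}(T,\ell_2)}+\|u(0)\|_{U^{\gamma+2}_{p,\theta}} .$$
We always take $p\ge2$ and $\theta\le d-1+p$. For larger $\theta$ these spaces contain functions with nonzero boundary values, so they no longer impose the Dirichlet condition.

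**Definition 2.1.** A predictable $u$ is a *$(p,\theta)$-solution* on $[0,T]$ if
$$J_{p,\theta}(u):=\mathbb E\int_0^T\!\!\int_{\mathcal O}|u|^p\rho^{\theta-d-p}\,dx\,dt<\infty$$
and, for each test function in $C_0^\infty(\mathcal O)$, the integrated form of (1.1) holds for almost all $(\omega,t)$.

Every solution in $\mathfrak H^{\gamma+2}_{p,\theta}(T)$ with $\gamma\ge-2$ is a $(p,\theta)$-solution.

If $G$ is any open set, $u_0\in L_2(G)$ and $f=g=0$, then (1.1) has a unique *variational solution* in $L_2(\Omega;C([0,T];L_2(G))\cap L_2(0,T;\mathring W^1_2(G)))$; see [14]. We extend it by zero outside $G$.

**Definition 2.2.** Let the $A^{ij}$ be constant, let $G$ be open, and let $X$ be a continuous path in $\mathbb R^d$ with $X_0=0$. A function $v\in C([0,T];L_2(\mathbb R^d))\cap L_2(0,T;W^1_2(\mathbb R^d))$ is a *pathwise solution for $(A,G,X)$* if:

(a) $v(t)=0$ outside $G+X_t$, and $v_t=A^{ij}v_{y^iy^j}$ in $\{(t,y):y\in G+X_t\}$;

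(b) for $s\le t$ and every $\chi$ that is bounded above and $k$-Lipschitz,
$$\int|v(t)|^2e^\chi dy+\delta\int_s^t\!\!\int|v_y|^2e^\chi dy\,dt'\le e^{N_0k^2(t-s)}\int|v(s)|^2e^\chi dy,\qquad N_0:=|A|^2/\delta.\tag{2.1}$$

Inequality (2.1) is the familiar Gaffney estimate. The definition is invariant under restarting and parabolic scaling. We also use the classical interior estimates: each derivative of $v$ at a point is bounded by the $L_2$-norm of $v$ on a backward cylinder in which the equation holds.

**Lemma 2.3.** *Let the $A^{ij}$ be constant, let $u$ be the variational solution in $G$, and let $X^i_t=\int_0^t\sigma^i_m\,dw^m$. Almost surely, $v(t,y)=u(t,y-X_t)$ is a pathwise solution for $(A,G,X)$.*

*Proof.* For $\zeta\in C^\infty_b(\mathbb R^d)$, Itô's product rule shows that $\tilde u=\zeta(\cdot+X_t)u$ satisfies
$$d\tilde u=\big(\zeta(\cdot+X_t)A^{ij}u_{x^ix^j}+\tfrac12\sigma^i_m\sigma^j_m\tilde u_{x^ix^j}\big)dt+\sigma^i_m\tilde u_{x^i}dw^m_t\quad\text{in }W_2^{-1}(G).$$
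Take $\zeta$ with compact support and test with $\varphi\in C_0^\infty(G)$. On time intervals where $\varphi=1$ near the support of $\zeta(\cdot+X_t)$, the terms containing $\sigma$ vanish. Countably many pairs $(\zeta,\varphi)$ give (a).

Next take $\zeta=e^{\chi/2}$ with $\chi\in C_b^\infty$, and apply Itô's formula to $\|\tilde u\|^2$. Since $(\tilde u,\tilde u_{x^i})=0$, there is no martingale term, and the other terms containing $\sigma$ cancel. Thus
$$\frac d{dt}\int|v|^2e^\chi\le\int\big(-2\delta|v_y|^2+2k|A||v||v_y|\big)e^\chi\le\int\big(-\delta|v_y|^2+N_0k^2|v|^2\big)e^\chi .$$
This gives (2.1) almost surely for countably many $\chi$, and then for all $\chi$ by approximation. ∎

When $d=1$ we write $A=A^{11}$, $\sigma=\sigma^1$ and $\bar A=A+\frac12|\sigma|^2I$.

**Lemma 2.4.** *Let $\mathcal O=\mathbb R_+$, $f=g=0$, $u_0\in C_0^\infty(\mathbb R_+)$, $\theta\le p$, and let $u$ be a $(p,\theta)$-solution.*

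*(i) $u$ is the variational solution.*

*(ii) For $\zeta\in C_0^\infty(\mathbb R_+)$ there is $N$ such that, for all small $r>0$ and all stopping times $\tau\le T$,*
$$\mathbb E\Big|\int u(\tau,rx)\zeta(x)\,dx\Big|^p\le Nr^{p-\theta-2}.$$

*Proof.* (i) Let $\bar u$ be the variational solution and put $y=e^{-x}(u-\bar u)$. Then $e^{x/2}y\in L_2(\Omega\times(0,T)\times\mathbb R_+)$ and
$$dy=\bar A(D+1)^2y\,dt+\sigma_m(D+1)y\,dw^m_t,\qquad y(0)=0.$$
Moreover, $r^{-1}\int_r^{2r}|y|\,dx\to0$ in $L_2(\Omega\times(0,T))$ as $r\to0$. For $u$ this follows from $J_{p,\theta}(u)<\infty$ and $\theta\le p$. For $\bar u$ it follows from $|\bar u|\le x^{1/2}\|\bar u_x\|$.

Cutting off near $0$ and $\infty$, we may therefore use $\sin\xi x$ as a test function. The sine and cosine transforms $s,c$ of $y$ satisfy
$$ds=\bar A\big((1-\xi^2)s-2\xi c\big)dt+\sigma_m(s-\xi c)\,dw^m_t .$$
Put $\|s\|_-^2=\int_0^\infty|s|^2(1+\xi^2)^{-1}d\xi$. Itô's formula and Plancherel's identity $\|s\|=\|c\|$ give
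$$\frac d{dt}\mathbb E\|s\|_-^2\le\mathbb E\big[-(2\delta+|\sigma|^2)\|s\|^2+|\sigma|^2\|c\|^2+N\|s\|_-(\|s\|_-+\|c\|)\big]\le N\mathbb E\|s\|_-^2 .$$
Hence $y=0$.

(ii) The process $Z_t=\int u(t,rx)\zeta\,dx$ starts at $0$ when $r$ is small, and
$$dZ=r^{-2}\bar A\int u(t,rx)\zeta''dx\,dt-r^{-1}\sigma_m\int u(t,rx)\zeta'dx\,dw^m_t .$$
Itô's formula and Hölder's inequality give
$$\mathbb E|Z_\tau|^p\le Nr^{-2}\,\mathbb E\int_0^T\!\!\int_{\operatorname{supp}\zeta}|u(t,rx)|^pdx\,dt\le Nr^{p-\theta-2}J_{p,\theta}(u).\qquad ∎$$

The next lemma is a form of the standard cone criterion of hyperbolic dynamics.

**Lemma 2.5.** *Let $\mathcal T$ be a compact operator on a Hilbert space. Suppose that its spectral radius exceeds $\Lambda>0$ and that it has no spectrum on $\{|z|=\Lambda\}$. Then there are $\eta>0$ and a positively homogeneous $1$-Lipschitz function $\mathcal N$, taking some positive value, such that*
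$$\|y-\mathcal Tx\|\le\eta\|x\|\quad\Longrightarrow\quad\mathcal N(y)\ge\Lambda\mathcal N(x)+\eta\|x\|.\tag{2.2}$$
*Also, $\mathcal N(x)\le N\|Qx\|-N^{-1}\|x\|$ for an operator $Q$ of finite rank.*

*Proof.* Let $Q$ be the spectral projection for $\{|z|>\Lambda\}$; it is real if $\mathcal T$ is real. With $\mathcal T^{-1}$ taken on the range of $Q$, put
$$\mathcal N_0(x)=\sum_{k\ge1}\Lambda^k\|\mathcal T^{-k}Qx\|-\sum_{k\ge0}\Lambda^{-k}\|\mathcal T^k(1-Q)x\|.$$
Both series converge geometrically, so $\mathcal N_0$ has a finite Lipschitz constant $C$. Shifting the indices gives
$$\mathcal N_0(\mathcal Tx)=\Lambda\mathcal N_0(x)+\Lambda\big(\|Qx\|+\|(1-Q)x\|\big).$$
Take $\mathcal N=\mathcal N_0/C$ and $\eta=\Lambda/(2C)$. The last assertion follows from $\mathcal N_0(x)\le N\|Qx\|-\|(1-Q)x\|$. ∎

## 3. The system on $\mathcal O=\mathbb R^d_+$

**Theorem 3.1.** *Let $p\ge2$ and $T>0$.*

*(i) Let $\theta\le d-1+p$ and $\theta<d-3+3p/2$. There are a system (1.1) and a datum $u_0\in C_0^\infty(\mathbb R^d_+)$ for which no $(p,\theta)$-solution on $[0,T]$ exists. The system has $d_1=2$, constant $A^{ij}$, one Wiener process and $f=g=0$. If $p>4$, one system and one $u_0$ serve for all $\theta\le d-1+p$.*

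*(ii) Let $d=1$, $3p/2-2<\theta<p$ and $\gamma\ge-1$. For every system (1.1) and all data for which the right side below is finite, there is a unique solution $u\in\mathfrak H^{\gamma+2}_{p,\theta}(T)$, and*
$$\|u\|_{\mathfrak H^{\gamma+2}_{p,\theta}(T)}\le N\big(\|\psi f\|_{\mathbb H^\gamma_{p,\theta}(T)}+\|g\|_{\mathbb H^{\gamma+1}_{p,\theta}(T,\ell_2)}+\|u_0\|_{U^{\gamma+2}_{p,\theta}}\big).\tag{3.1}$$

**Remark 3.2.** The interval in (ii) is nonempty exactly when $p<4$, and by (i) its lower endpoint is optimal. We do not treat that endpoint itself, and we prove (ii) only for $d=1$. The coefficient $\sigma$ in (i) is random. We do not know whether constant coefficients can produce failure for every $p>4$.

We begin with (i). The first lemma concerns the classical zeros of parabolic cylinder functions, and we include a proof.

**Lemma 3.3.** *For every $\beta\in(0,1/2)$ there is $a\in\mathbb C$ with $\operatorname{Re}a>0$ and $\int_0^\infty s^{\beta-1}e^{s-as^2}ds=0$.*

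*Proof.* Write $a=1/(4\lambda)$ and call the integral $F(\lambda)$. Let $|\lambda|\to\infty$ with $\pi/4\le\arg\lambda<\pi/2$, and use the branch $-\pi/2<\arg s<3\pi/2$.

The integral of the same integrand over $(-\infty,0)$ tends to $C_2:=e^{i\pi(\beta-1)}\int_0^\infty s^{\beta-1}e^{-s}ds\ne0$. The integral over $\mathbb R$ can be moved to the line $s=2\lambda+2\sqrt\lambda\,t$, $t\in\mathbb R$. This line crosses $\mathbb R$ at $-2|\lambda|$, so the deformation avoids the cut. On the line the exponent equals $\lambda-t^2$, and $|s|\ge2|\lambda|\sin(\pi/8)$. By dominated convergence,
$$F(\lambda)=2^\beta\sqrt\pi\,\lambda^{\beta-1/2}e^\lambda(1+o(1))-C_2+o(1).$$

Put $\lambda_k=2\pi ik+(\frac12-\beta)\ln(2\pi k)$. Since $\beta<1/2$, the points $\lambda_k+z$ lie in our sector for bounded $z$ and large $k$. Hence $F(\lambda_k+z)\to C_1e^z-C_2$ locally uniformly, with $C_1\ne0$. The limit has zeros, and Hurwitz's theorem applies. ∎

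Fix such $\beta$ and $a$. Let $H=L_2(\mathbb R_+,e^{-x}dx;\mathbb C)$, and let $h(t)=1-\sqrt{1-t}$ for $0\le t\le3/4$. For $\phi\in H$, let $v$ solve
$$v_t=av_{yy}\ \text{ for }y>h(t),\qquad v=0\ \text{ for }y\le h(t),\qquad v(0)=\phi,\tag{3.2}$$
with $v,v_y\in L_2(0,3/4;H)$. This problem is well posed, because $e^{-x/2}v(t,x+h(t))$ solves a standard Dirichlet problem on $\mathbb R_+$. Define a bounded operator on $H$ by
$$\mathcal T\phi(x)=v\big(\tfrac34,\tfrac{1+x}2\big).$$
By Lemma 3.3, the function
$$v(t,y)=\int_0^\infty s^{\beta-1}e^{s(1-y)-a(1-t)s^2}ds,\qquad y\ge h(t),$$
solves (3.2) with a nonzero bounded $\phi$. It satisfies $v(\frac34,\frac{1+x}2)=2^\beta v(0,x)$. Thus $2^\beta$ is an eigenvalue of $\mathcal T$.

Let $\mathcal X_n$ be the set of continuous paths on $[0,3/4]$ such that
$$X_0=0,\qquad X_{3/4}=\tfrac12,\qquad X\le h+\tfrac1n,\qquad|\{t:X_t<h(t)\}|\le\tfrac1n .$$

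**Lemma 3.4.** *The operator $\mathcal T$ is compact. For every $\eta>0$ there is $n$ such that each pathwise solution $v$ for $(a,\mathbb R_+,X)$ with $X\in\mathcal X_n$ satisfies*
$$\big\|v\big(\tfrac34,\tfrac{1+\,\cdot}2\big)-\mathcal Tv(0)\big\|_H\le\eta\|v(0)\|_H .$$

*Proof.* Let $v_n$ be pathwise solutions with paths in $\mathcal X_n$, and suppose that $v_n(0)\to\phi$ weakly in $H$. We claim that $v_n(\frac34,\frac{1+\cdot}2)\to\mathcal T\phi$ strongly in $H$.

The claim implies the lemma. Applied with all paths equal to $h$, it gives compactness, since $L_2(\mathbb R_+)$ is dense in $H$. The second assertion then follows by contradiction.

By (2.1) with $\chi=-|y|$,
$$\sup_t\int|v_n|^2e^{-|y|}dy+\int_0^{3/4}\!\!\int|v_{n,y}|^2e^{-|y|}dy\,dt\le N.\tag{3.3}$$
Any weak limit vanishes for $y<h(t)$, solves the equation for $y>h(t)$, and has initial value $\phi$. It is therefore the solution $v$ of (3.2). By the interior estimates, $v_n(\frac34,y)\to v(\frac34,y)$ locally uniformly for $y>\frac12$.

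We need convergence with the weight $e^{-2y}$, so (3.3) controls the tails. It remains to exclude concentration at $y=\frac12$.

Fix an integer $l\ge2$. The $l$ intervals $(\frac34-2\gamma,\frac34-\gamma)$ with $\gamma=2^{-l-1},\dots,2^{-2l}$ are disjoint. By (3.3), for each $n$ one of them contains a time $t$ with $\int|v_{n,y}(t)|^2e^{-|y|}dy\le N/(l\gamma)$. The inequality $\sup|F|^2\le2\|F\|\|F'\|$ then gives
$$\sup_y|v_n(t,y)|^2e^{-|y|}\le N\big(1+(l\gamma)^{-1/2}\big).$$
Apply (2.1) from $t$ to $\frac34$ with $\chi=-\gamma^{-1/2}|y-\frac12|$. We obtain
$$\int_{|y-1/2|\le2^{-l}}|v_n(\tfrac34,y)|^2dy\le N\gamma^{1/2}\big(1+(l\gamma)^{-1/2}\big)\le Nl^{-1/2},$$
with $N$ independent of $n$ and $l$. This proves the claim. ∎

**Proof of Theorem 3.1(i).** By scaling, we may take $T=1$. Assume first that $d=1$.

*Step 1. The constants.* Since $\theta<3p/2-2$, there is $\beta\in(0,1/2)$ with $\beta p+p-\theta-2>0$. Take the corresponding $a$ and $\mathcal T$. Choose $\Lambda\in(1,2^\beta)$ and $q\in(0,1)$ so that $\mathcal T$ has no spectrum on $\{|z|=\Lambda\}$ and
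$$q\Lambda^p2^{p-\theta-2}>1.\tag{3.4}$$
Take $\mathcal N,\eta$ from Lemma 2.5 and then $n$ from Lemma 3.4. By density there is $u_0\in C_0^\infty(\mathbb R_+)$ with $\mathcal N(u_0)=1$. Approximating the finitely many functionals that define $Q$, we find finitely many real $\zeta_j\in C_0^\infty(\mathbb R_+)$ with
$$\mathcal N(\phi)\le\sum_j\Big|\int\phi\,\zeta_j\,dx\Big|,\qquad\phi\in H.\tag{3.5}$$

*Step 2. The noise.* Let $t_j=h^{-1}(j/(2n))$ for $0\le j\le n$, and let $X_t=\int_0^t\sigma\,dw$. On $(t_{j-1},t_j]$ put $\sigma=\Sigma$ until $X_t-X_{t_{j-1}}$ first reaches $1/(2n)$, and put $\sigma=0$ afterwards.

Let $\Omega_0$ be the event that, for every $j$, this level is reached within time $\min(t_j-t_{j-1},n^{-2})$. On $\Omega_0$ we have $X\in\mathcal X_n$. Fix the constant $\Sigma$ so large that $P(\Omega_0)\ge q$.

On $(1-4^{-k},1-4^{-k-1}]$ apply the same rule to the rescaled Wiener process $2^k(w_{1-4^{-k}+4^{-k}s}-w_{1-4^{-k}})$. This defines a predictable $\sigma$ with values in $\{0,\Sigma\}$, and independent events $\Omega_k$ with $P(\Omega_k)\ge q$.

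*Step 3. The contradiction.* Let $u$ be the variational solution with $A=a$, and put $\phi_k(x)=u(1-4^{-k},2^{-k}x)$. On $\Omega_k$, Lemmas 2.3 and 3.4 give $\|\phi_{k+1}-\mathcal T\phi_k\|_H\le\eta\|\phi_k\|_H$. By (2.2), we have $\mathcal N(\phi_k)\ge\Lambda^k$ with probability at least $q^k$.

If a $(p,\theta)$-solution existed, Lemma 2.4 and (3.5) would give
$$q^k\Lambda^{kp}\le N2^{-k(p-\theta-2)}$$
for all large $k$, contrary to (3.4). If $p>4$, make the construction for $\theta=p$. Then (3.4) also holds for every smaller $\theta$.

*Step 4. The case $d\ge2$.* Take the example for the weight $\theta-d+1$. Add $\Delta_{x'}u$ to the drift and multiply $u_0$ by a nonzero, nonnegative function in $C_0^\infty(\mathbb R^{d-1})$. Suppose that this problem had a $(p,\theta)$-solution. Integrate it in $x'$ against the heat kernel at time $2-t$. By Hölder's inequality, the result is a $(p,\theta-d+1)$-solution of the one-dimensional problem, with a positive multiple of $u_0$ as datum. This is impossible. ∎

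We turn to (ii). Let $d=1$. For $\lambda\ge0$, let $y=R_\lambda z$ be the variational solution on $\mathbb R_+$ of
$$dy=\big(\bar Ay_{xx}-\lambda y+(\bar A-I)z_{xx}\big)dt+\sigma_m(y+z)_x\,dw^m_t,\qquad y(0)=0.\tag{3.6}$$

**Lemma 3.5.** *Let $2\le p<4$ and $0<\kappa<2/p-1/2$. If $z$ is predictable with values in $\mathring W^1_2(1/2,2)$, then for almost all $x>0$,*
$$\mathbb E\int_0^\infty|R_0z(t,x)|^pdt\le Nx^{\kappa p}\,\mathbb E\int_0^\infty\|z_x\|^pdt .$$
*The constant depends on the coefficients only through $\delta$ and their bound.*

*Proof. Step 1.* Fix $t$ and $\lambda>0$, and put $y=R_\lambda z$, $Y^2=\int_0^t\|y\|^2ds$ and $Z^2=\int_0^t\|z_x\|^2ds$. Since $(y,y_x)=0$, Itô's formula gives
$$d\|y\|^2+2\lambda\|y\|^2ds\le N\|z_x\|^2ds+2\sigma_m(y,z_x)\,dw^m_s .$$
By the Burkholder–Davis–Gundy inequality,
$$\mathbb EY^q\le N\lambda^{-q/2}\,\mathbb EZ^q,\qquad2\le q<\infty.\tag{3.7}$$
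Next apply Itô's formula to the squared modulus of the sine transform of $y$, divide by $\xi^2$, and integrate in $\xi$. Plancherel's identity gives
$$0\le\mathbb E\int_0^t\big[-2(y,\bar Ay)-2(y,(\bar A-I)z)+|\sigma|^2\|y+z\|^2\big]ds .$$
Since $\|z\|\le N\|z_x\|$, it follows that
$$\mathbb EY^2\le N\,\mathbb EZ^2 .\tag{3.8}$$

We interpolate by Marcinkiewicz's argument. Let $p>2$, $q=2p/(4-p)$ and $\alpha,b>0$. Split $z$ in time at the first $s$ with $\int_0^s\|z_x\|^2=b^2\alpha^2$. Apply (3.7) to the first part and (3.8) to the second:
$$P(Y>2\alpha)\le N\lambda^{-q/2}\alpha^{-q}\,\mathbb E(Z\wedge b\alpha)^q+N\alpha^{-2}\,\mathbb EZ^21_{Z>b\alpha}.$$
Multiplying by $\alpha^{p-1}$ and integrating gives $\mathbb EY^p\le N(\lambda^{-q/2}b^{q-p}+b^{2-p})\mathbb EZ^p$. For $b=\lambda^{p/(4p-8)}$, both terms in parentheses equal $\lambda^{-p/4}$. Combining this with (3.7) for the exponent $p$, we get
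$$\mathbb EY^p\le N\lambda^{-p/4}m(\lambda)^p\,\mathbb EZ^p,\qquad m(\lambda):=1\wedge\lambda^{-1/4}.\tag{3.9}$$
For $p=2$, (3.9) follows directly from (3.7) and (3.8).

*Step 2.* The difference $e=R_\lambda z-R_{4\lambda}z$ solves
$$de=(\bar Ae_{xx}-\lambda e+3\lambda R_{4\lambda}z)\,dt+\sigma_me_x\,dw^m_t .$$
Put $S(t)=9\lambda\int_0^t\exp(-\lambda(t-s))\|R_{4\lambda}z(s)\|^2ds$. The energy identity for $e$ has no martingale term, and it gives
$$\frac d{dt}\|e\|^2+2\delta\|e_x\|^2+\lambda\|e\|^2\le9\lambda\|R_{4\lambda}z\|^2=S'+\lambda S .\tag{3.10}$$
In particular, $\|e\|^2\le S$.

We have $\exp(\lambda s/2)R_{4\lambda}z=R_{7\lambda/2}(\exp(\lambda s/2)z)$. Hence (3.9) and Young's convolution inequality yield
$$\mathbb E\int_0^\infty S^{p/2}dt\le N\lambda^{-p/4}m(\lambda)^p\,\mathbb E\int_0^\infty\|z_x\|^pdt .\tag{3.11}$$
Multiply (3.10) by $\|e\|^{p-2}\le S^{p/2-1}$ and integrate up to times $t_j\to\infty$ with $S(t_j)\to0$. This gives
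$$\int_0^\infty\big(\|e\|^p+\lambda^{-1}\|e\|^{p-2}\|e_x\|^2\big)dt\le N\int_0^\infty S^{p/2}dt .\tag{3.12}$$

*Step 3.* The bounds $|e(x)|^2\le x\|e_x\|^2$ and $|e(x)|^2\le2\|e\|\|e_x\|$ imply $|e(x)|\le2x^\kappa\|e\|^{1/2-\kappa}\|e_x\|^{1/2+\kappa}$. Since $p(1/2+\kappa)<2$, Young's inequality gives
$$|e(x)|^p\le Nx^{\kappa p}\lambda^{\kappa p/2+p/4}\big(\|e\|^p+\lambda^{-1}\|e\|^{p-2}\|e_x\|^2\big).$$
By (3.11) and (3.12),
$$\Big(\mathbb E\int_0^\infty|e(t,x)|^pdt\Big)^{1/p}\le Nx^\kappa\lambda^{\kappa/2}m(\lambda)\Big(\mathbb E\int_0^\infty\|z_x\|^pdt\Big)^{1/p}.$$
The right side is summable over $\lambda=4^l$, $l\in\mathbb Z$, because $0<\kappa<1/2$.

The corresponding differences sum to $R_0z$ in $L_2$ on bounded time intervals. Indeed, $R_\lambda z\to0$ as $\lambda\to\infty$ by (3.7). Also, $R_0z-R_\lambda z$ solves (1.1) with $f=\lambda R_\lambda z$ and zero other data, and this $f$ tends to zero as $\lambda\to0$ by (3.8). ∎

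**Proof of Theorem 3.1(ii).** Uniqueness follows from Lemma 2.4(i). For existence we use two known facts.

(A) The assertion holds for single equations when $p-1\le\theta<p$ [13, Theorem 3.3]. Since $3p/2-2\ge p-1$, it holds for the system with $A=I$ and $\sigma=0$.

(B) Suppose that $u\in\psi\mathbb H^{\mu+1}_{p,\theta}(T)$ solves (1.1) and $\mu\le\gamma$. Then $\|\psi^{-1}u\|_{\mathbb H^{\mu+2}_{p,\theta}(T)}$ is bounded by $N\|\psi^{-1}u\|_{\mathbb H^{\mu+1}_{p,\theta}(T)}$ plus the right side of (3.1). This is the dyadic localization of [8, Lemma 3.9]. Its only input is whole-space solvability, with an estimate of $u_{xx}$ independent of $T$, which holds for (1.1) for all $p\ge2$ [9].

By (A), let $z$ solve $dz=(z_{xx}+f)dt+g_mdw^m_t$ with $z(0)=u_0$. Put $z=0$ for $t>T$. Write $z=\sum_{k\in\mathbb Z}z_k$, where $z_k=\zeta(2^kx)z$ and $\zeta\in C_0^\infty(1/2,2)$ generates a dyadic partition of unity. Put
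$$\nu=1-\theta/p\in(0,\,2/p-1/2),\qquad b_k^p=2^{-kp/2}\,\mathbb E\int_0^T\|z_{k,x}\|^pdt .$$
By Hölder's inequality,
$$\sum_k(2^{k\nu}b_k)^p\le N\,\mathbb E\int_0^T\!\!\int_0^\infty\big(|z_x|^p+|z/x|^p\big)x^{\theta-1}dx\,dt .$$
Rescale Lemma 3.5 and use it with $\kappa=\nu\pm\varepsilon$ for a small $\varepsilon>0$:
$$x^{-\nu}\Big(\mathbb E\int_0^T|R_0z_k(t,x)|^pdt\Big)^{1/p}\le N\min\big((2^kx)^\varepsilon,(2^kx)^{-\varepsilon}\big)\,2^{k\nu}b_k .$$
Note that $x^{\theta-1-p}dx=x^{-\nu p}dx/x$. By Schur's test, $y=\sum_kR_0z_k$ converges in the norm $J_{p,\theta}^{1/p}$, and
$$J_{p,\theta}(y)\le N\sum_k(2^{k\nu}b_k)^p\le N\|z\|^p_{\mathfrak H^{\gamma+2}_{p,\theta}(T)} .$$
By (3.6), $u=y+z$ is a $(p,\theta)$-solution of (1.1). Finitely many applications of (B) give (3.1). ∎

## 4. The system with constant coefficients on a $C^1$-domain

In this section the $A^{ij}$ and $\sigma>0$ are constants, $W=(w^1,\dots,w^d)$, and
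$$du=\big(A^{ij}u_{x^ix^j}+\tfrac{\sigma^2}2\Delta u\big)dt+\sigma u_{x^i}dw^i_t=A^{ij}u_{x^ix^j}dt+\sigma u_{x^i}\circ dw^i_t .\tag{4.1}$$

**Assumption 4.1.** The domain $\mathcal O$ is $\mathbb R^d_+$ or a bounded $C^1$-domain. At some $x_0\in\partial\mathcal O$ with inner unit normal $\mathbf n$, the matrix $A^{ij}\mathbf n^i\mathbf n^j$ has a non-real eigenvalue.

On a bounded $C^1$-domain every unit vector occurs as a normal. There the assumption only requires a non-real eigenvalue of the symbol in some direction. The following theorem is our main result.

**Theorem 4.2.** *Let (1.2) and Assumption 4.1 hold.*

*(i) There are $\sigma_0<\infty$ and a nonzero $c_0\in\mathbb R^{d_1}$ such that each $\sigma\ge\sigma_0$ admits $\beta>0$ with the following property. If $u_0\in C^1_0(\mathbb R^d)$, $u_0(x_0)=0$ and $D_iu_0(x_0)=\mathbf n^ic_0$, then almost surely the variational solution of (4.1) satisfies*
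$$\sup_{(0,T)\times\mathcal O}\rho^\beta(x)|u(t,x)|=\infty\tag{4.2}$$
*for every $T>0$. The same holds for some $u_0\in C_0^\infty(\mathbb R^d)$ that vanishes outside $\mathcal O$. For each $T>0$ there is $u_0\in C_0^\infty(\mathcal O)$ for which (4.2) has probability at least $1/2$.*

*(ii) For every $\sigma>0$ there is $p_0<\infty$ with the following property. Whenever $p\ge p_0$, $\theta\le d-1+p$, $\gamma\ge-2$ and $T>0$, there is a non-random $u_0\in U^{\gamma+2}_{p,\theta}$ for which (4.1) has no $(p,\theta)$-solution on $[0,T]$. In particular, it has no solution in $\mathfrak H^{\gamma+2}_{p,\theta}(T)$.*

**Remark 4.3.** (i) For a complex scalar equation, linearity allows any $c_0\ne0$. This gives the example in the introduction.

(ii) If $d=1$ and the spectrum of $A$ is real, then $A$ can be made triangular and the scalar theory [13], [7] applies to one component after another. Thus in one dimension, (4.1) has a $W^n_p$-theory for every $p\ge2$ if and only if the spectrum of $A$ is real.

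We now set up the construction, in coordinates where $x_0=0$ and $\mathbf n=e_1$.

**The overshoot.** Let $\Phi(y/\sqrt t)$ be the bounded matrix solution of $V_t=A^{11}V_{yy}$ with $V(0,y)=1_{y>0}I$. The eigenvalues of $\Phi(z)$ are
$$\Phi_a(z)=(4\pi a)^{-1/2}\int_{-\infty}^ze^{-y^2/4a}dy=1-\sqrt{a/\pi}\;z^{-1}e^{-z^2/4a}(1+o(1)),\qquad z\to\infty,$$
where $a$ runs over the eigenvalues of $A^{11}$. If $a\notin\mathbb R$, the argument of the last term rotates without bound. Hence $\operatorname{Re}\Phi_a(z_0)>1$ for some $z_0>0$.

Apply Lemma 2.5 to $\Phi(z_0)$ on $\mathbb R^{d_1}$, with some $\Lambda>1$, to obtain $\mathcal N$ and $\eta$. Fix $c_0$ with $\mathcal N(c_0)=1$. Fix $b>0$ such that, in operator norm,
$$\|\Phi(z)-\Phi(z_0)\|\le\eta/2\quad\text{for }z_0\le z\le z_0+2b,\tag{4.3}$$
and put $z_1=z_0+b$.

**Regular paths.** For a continuous real function $h$, let $\mu=\max_{[0,1]}h$. Let $s_0$ be the first time at which $h=\mu$, let $s_1=\inf\{t\ge1:h(t)=\mu\}$, and put $\ell=\sqrt{s_1-s_0}$.

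A path $X\in C([0,L];\mathbb R^d)$ with $X_0=0$ is called *regular* if $\max|X|<L$ and the following hold for $h=X^1$:

* $\mu>1/L$, $s_0<1$, and $s_0$ is the only maximum point in $[0,1]$;
* $s_0+1/L<s_1<L-1$;
* $h$ exceeds $\mu$ somewhere in every right neighborhood of $s_1$.

By standard properties of Brownian motion, we can fix $L\ge3$ so that $W$ is regular with probability greater than $7/8$. We then fix $\kappa\in(0,1/2]$ such that
$$2\kappa L^{3/2}\le b,\qquad P\big(2\kappa L\max_{[0,1]}|W|\ge b\big)\le\tfrac18 .\tag{4.4}$$

**Good states.** Let $K\ge1$ and $0<\varepsilon\le1/(8L)$, and put
$$r=\kappa\varepsilon,\qquad E=\{x:\ 1/(2L)\le x^1\le2L,\ |x'|\le1\}.$$
A *state* consists of an open set $G$, a function $\Gamma$ on $\mathbb R^{d-1}$, a function $\phi\in L_2(G)$ and a number $m>0$. We require that $\Gamma$ be $\varepsilon$-Lipschitz, that $\Gamma(0)=0$, and that $G$ coincide with $\{x^1>\Gamma(x')\}$ in $B_{1/\varepsilon}$. The state is *good* if $\phi\in C^1(E)$ and
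$$\mathcal N(\phi)\ge m\ \text{ and }\ |\phi_x|\le Km\ \text{ on }E,\qquad\int_G|\phi|^2e^{-|x|}dx\le K^2m^2 .\tag{4.5}$$

**Children.** Take a good state, a path $X$ on $[0,L]$, and a pathwise solution $v$ for $(\varepsilon^2A,G,X)$ with $v(0)=\phi$. As long as $|X_t|\le L$, the boundary of $G+X_t$ meets the $y^1$-axis at
$$h(t)=X^1_t+\Gamma(-X'_t).$$
Define $\mu,s_0,s_1,\ell$ from this $h$. For $i=0,1$ put
$$\tau_i=\inf\{t\ge s_1:h(t)=\mu+\varepsilon z_i\ell\},\qquad\bar x_i=h(\tau_i)e_1-X_{\tau_i},$$
$$G_i=(G-\bar x_i)/r,\qquad\phi_i(x)=v\big(\tau_i,h(\tau_i)e_1+rx\big),\qquad m_i=\Lambda m+\eta|\phi(\mu e_1)| .$$
If $|X_{\tau_i}|\le L$, then $\bar x_i\in\partial G$ and $|\bar x_i|\le2L$. With the translated and rescaled $\Gamma$, these objects again form a state.

We say that *child $i$ is born* if $\mu e_1\in E$, $\ell^2\ge1/L$, $\tau_i\le L-1$, $|X_{\tau_i}|\le L$, and this new state is good.

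**Lemma 4.4.** *There is $K_0$ with the following property. For each $K\ge K_0$ there are $\varepsilon_0>0$ and an open set $\mathcal U$ of paths, with $P(W\in\mathcal U)\ge7/8$, such that both children are born whenever $\varepsilon\le\varepsilon_0$, $X\in\mathcal U$ and the initial state is good.*

*Proof.* Let $X$ be regular, let $X_n\to X$ uniformly, and let $\varepsilon_n\to0$. Take arbitrary good states, with functions $\phi^n$ and amplitudes $m^n$, and corresponding pathwise solutions $v_n$. We show that both children are born along a subsequence.

This suffices. It implies that each regular path has an open neighborhood on which the conclusion holds for all $\varepsilon$ below some threshold. The union of the neighborhoods with threshold at least $1/k$ has Wiener measure at least $7/8$ when $k$ is large.

We attach the index $n$ to the objects defined by $h_n$, and write $\mu,s_0,s_1,\ell$ for those of $X^1$. Since $h_n\to X^1$ uniformly and $X$ is regular,
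$$\mu_n\to\mu,\qquad s_{0,n}\to s_0,\qquad s_{1,n}\to s_1,\qquad\tau_{i,n}\to s_1 .$$
So only the goodness of the children needs proof.

*Step 1. Rescaling.* Put $c_n=\phi^n(\mu_ne_1)$. Then $|c_n|\ge\mathcal N(c_n)\ge m^n$, and we may assume that $c_n/|c_n|\to c$. Let
$$V_n(t,Y)=|c_n|^{-1}v_n(t,\mu_ne_1+\varepsilon_nY).$$
For bounded $Y$ and large $n$, the domain of $V_n$ is described by
$$Y^1>\varepsilon_n^{-1}(h_n(t)-\mu_n)+O(\varepsilon_n|Y'|).\tag{4.6}$$
In this domain $V_n$ solves $V_t=A^{ij}V_{Y^iY^j}$, and outside it $V_n=0$. Also, $V_n$ satisfies (2.1).

By (4.5), $|V_n(0,Y)-c_n/|c_n||\le K\varepsilon_n|Y|$ for $|Y|\le1/(2L\varepsilon_n)$. The integral of $|V_n(0)|^2e^{-|Y|}$ over the remaining $Y$ is at most
$$\varepsilon_n^{-d}K^2\exp\Big(L-\frac{\varepsilon_n^{-1}-1}{2L}\Big)\to0 .$$
Thus $V_n(0)\to c$ in $L_2(e^{-|Y|}dY)$. By (2.1), for large $n$,
$$\sup_{t\le L}\int|V_n(t)|^2e^{-|Y|}dY\le N_1:=2e^{N_0L}\int e^{-|Y|}dY .\tag{4.7}$$
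The constant $N_1$ does not depend on $K$.

*Step 2. The limit.* We have $h_n\le\mu_n$ on $[0,s_{1,n}]$. On compact subsets of $[0,s_1)\setminus\{s_0\}$, the right side of (4.6) tends to $-\infty$. Hence each compact subset of
$$D=\big([0,s_1)\times\mathbb R^d\big)\setminus\big(\{s_0\}\times\{Y^1\le0\}\big)$$
eventually lies in the domain of $V_n$. By the interior estimates, a subsequence converges locally smoothly in $D\cap\{t>0\}$ to a solution $V$. It obeys (4.7) and has initial value $c$ in the weak sense.

The Cauchy problem has at most one solution obeying (4.7). This follows by testing with solutions of the adjoint system, which have Gaussian decay. Therefore $V=c$ for $t<s_0$. By continuity, $V(t,Y)\to c$ as $t\downarrow s_0$ when $Y^1>0$.

Now let $B$ be a ball of radius $\alpha$ and center $Y_0$, with $Y_0^1<-2\alpha$. By (4.6), for large $n$ the function $V_n(s_{0,n})$ vanishes on the concentric ball of radius $2\alpha$. Use (2.1) with $\chi=-|Y|+k(2\alpha-|Y-Y_0|)_+$. For $s_0<t<s_1$ we obtain in the limit
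$$\int_B|V(t)|^2e^{-|Y|}dY\le N_1e^{-k\alpha+N_0(k+1)^2(t-s_0)} .$$
Let $t\downarrow s_0$ and then $k\to\infty$. Together with (4.7), this shows that $V(t)\to c1_{Y^1>0}$ weakly in $L_2(e^{-|Y|}dY)$. By uniqueness,
$$V(t,Y)=\Phi\big(Y^1/\sqrt{t-s_0}\big)c,\qquad s_0<t<s_1 .$$

*Step 3. The children.* For $t\le\tau_{i,n}$, the right side of (4.6) is at most $z_i\ell+o(1)$. On compact subsets of $\{Y^1>z_i\ell\}$, all derivatives of $V_n$ are therefore bounded uniformly for $s_0\le t\le\tau_{i,n}$. Since $\tau_{i,n}\to s_1$,
$$\frac{\phi^n_i(x)}{|c_n|}=V_n(\tau_{i,n},z_i\ell_ne_1+\kappa x)\longrightarrow\Phi\Big(z_i+\frac{\kappa x^1}{\ell}\Big)c\quad\text{in }C^1(E).\tag{4.8}$$
By (4.4), the argument of $\Phi$ lies in $[z_0,z_0+2b]$. By (4.3), for large $n$ we have $|\phi_i^n-\Phi(z_0)c_n|\le\eta|c_n|$ on $E$. Then (2.2) gives
$$\mathcal N(\phi^n_i)\ge\Lambda m^n+\eta|c_n|=m_i^n\quad\text{on }E .$$
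Finally, (4.8) and (4.7) give
$$\sup_E|D\phi^n_i|\le\big(1+\kappa\sqrt L\sup\|\Phi'\|\big)|c_n|,\qquad\int|\phi^n_i|^2e^{-|x|}dx\le\kappa^{-d}e^{z_1\sqrt L}N_1|c_n|^2 .$$
These constants do not depend on $K$, and $|c_n|\le m^n_i/\eta$. So both children satisfy (4.5) if $K_0$ is large enough. ∎

**Proof of Theorem 4.2(i).** Fix $K\ge K_0$, large enough for the initial data in Step 3. That requirement involves only $d$, $L$ and $c_0$.

*Step 1. The tree.* If $u$ solves (4.1) and $\lambda>0$, then $u(\varepsilon^2\lambda^2t,\lambda x)$ solves
$$du=\varepsilon^2A^{ij}u_{x^ix^j}dt+u_{x^i}\circ dX^i_t,\qquad X=\sigma\varepsilon W,\tag{4.9}$$
in $\mathcal O/\lambda$, with a new Wiener process $W$.

Start (4.9) from a good state. Lemma 2.3 allows us to define its children. The $\tau_i$ are stopping times, and whether child $i$ is born is known at time $\tau_i$. If it is born then, conditionally on $\mathcal F_{\tau_i}$, the function $u(\tau_i+r^2t,\bar x_i+rx)$ solves (4.9) from the child's state, with an independent Wiener process.

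Repeating the construction gives a random subtree of the binary tree. All descendants are born by time $L$, because $L-1+Lr^2\le L$.

*Step 2. Survival.* Let $\sigma\ge\sigma_0:=1/\varepsilon_0$ and $\varepsilon=1/\sigma$, so that $X=W$. Let $\pi_n$ be the supremum, over good states, of the probability that generation $n$ is empty. Then $\pi_0=0$.

By Lemma 4.4, both children are born with probability at least $7/8$. Suppose that they are born and that $\tau_1<\tau_0+Lr^2$. Then $h$ rises by $\varepsilon b\ell\ge\varepsilon bL^{-1/2}$ within time $Lr^2$ after $\tau_0$. Since $|h(t)-h(s)|\le2|X_t-X_s|$, this has probability at most $1/8$ by (4.4).

If instead $\tau_1\ge\tau_0+Lr^2$, the whole subtree of child $0$ is known at time $\tau_1$. Conditioning first on $\mathcal F_{\tau_1}$ and then on $\mathcal F_{\tau_0}$, we obtain
$$\pi_{n+1}\le\tfrac18+\tfrac18+\pi_n^2 .$$
Hence $\pi_n\le1/2$ for all $n$, and the tree is infinite with probability at least $1/2$.

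A member of generation $n$ has amplitude at least $\Lambda^nm$. Evaluating its function at $e_1\in E$ gives a point, at distance at least $r^n/2$ from the boundary, where $|u|\ge\Lambda^nm$. Choose $\beta>0$ with $\Lambda r^\beta>1$. We have shown:

$(*)$ If $\mathcal O/\lambda$ and $u_0(\lambda\,\cdot)$ form a good state for some $m$, then (4.2) holds for $T=L\varepsilon^2\lambda^2$ with probability at least $1/2$.

*Step 3. Initial data.* Since $\partial\mathcal O$ is $C^1$, the set $\mathcal O/\lambda$ has the required flatness for all small $\lambda$.

If $u_0$ is as in the first assertion, then $\lambda^{-1}u_0(\lambda x)\to x^1c_0$ in $C^1(E)$ and in $L_2(e^{-|x|}dx)$. So the state is good for all small $\lambda$, with $m=\lambda/(4L)$.

Next take $\zeta\in C_0^\infty(\mathbb R^d_+)$ with $0\le\zeta\le1$ and $\zeta=1$ near $E$. For small $\lambda$, the function $\zeta(x/\lambda)c_0$ belongs to $C_0^\infty(\mathcal O)$ and is good with $m=1$. By $(*)$, this proves the last assertion.

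For the second assertion let $\lambda_k=2^{-2^k}$ and, with $k_0$ large, put
$$u_0=\sum_{k\ge k_0}\lambda_k^k\,\zeta(x/\lambda_k)\,c_0 .$$
This function is smooth and vanishes outside $\mathcal O$, and its summands have disjoint supports. At the scale $\lambda_k$, the earlier summands are supported in $|x|\ge N^{-1}\lambda_k^{-1/2}$. They contribute $o(\lambda_k^{2k})$ to the integral in (4.5). So the state is good for large $k$, with $m=\lambda_k^k$.

For the data of the first two assertions, $(*)$ therefore applies along a sequence $\lambda\to0$. The event that (4.2) holds for all $T>0$ then has probability at least $1/2$. It belongs to the completed germ $\sigma$-field of $W$ at time $0$. By Blumenthal's law its probability is $1$. ∎

**Proof of Theorem 4.2(ii).**

*Step 1. The half line.* Let $\mathcal O=\mathbb R_+$, with the matrix $A^{11}$ and any $\sigma>0$. Take $\varepsilon=\varepsilon_0$ in (4.9), and start from the good datum $\varphi=\zeta c_0$ of the preceding proof. Wiener measure has full support, so $q:=P(\sigma\varepsilon W\in\mathcal U)>0$.

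Follow child $0$ in every generation. With probability at least $q^n$ we reach generation $n$, at a stopping time $\tau\le L$. On this event $u(\tau,r^n\cdot)$ is good with some amplitude $m\ge\Lambda^n$. Put $\tau=L$ off this event.

Let $\zeta_1$ be a smooth probability density supported in $|x-1|\le1/(2K)$. Since $\mathcal N$ is $1$-Lipschitz, (4.5) gives $|\int u(\tau,r^nx)\zeta_1dx|\ge m/2$ on the event above. If there were a $(p,\theta)$-solution with $\theta\le p$, Lemma 2.4 would give
$$q^n(\Lambda^n/2)^p\le Nr^{n(p-\theta-2)}\le Nr^{-2n}$$
for large $n$. This is false for $p\ge p_0$ if $q\Lambda^{p_0}r^2>1$. Thus (4.1) with datum $\varphi$ has no $(p,\theta)$-solution on $[0,T_1]$, where $T_1=L\varepsilon^2$.

*Step 2. General domains.* Let $p\ge p_0$, and suppose that every non-random $u_0\in U^{\gamma+2}_{p,\theta}$ admits a $(p,\theta)$-solution. The pairs $(u,u_0)$ satisfying (4.1) form a Banach space. By the open mapping theorem, solutions can be chosen with
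$$J_{p,\theta}(u)\le N\|u_0\|^p_{U^{\gamma+2}_{p,\theta}}.\tag{4.10}$$

Near $0$ we have $\mathcal O=\{x^1>\Gamma(x')\}$, where $\Gamma\in C^1$, $\Gamma(0)=0$ and $D\Gamma(0)=0$. Choose $r_k,R_k\to0$ with
$$r_k/R_k\to0,\qquad r_k^{-1}\sup_{|x'|\le R_k}|\Gamma(x')|\to0 .$$
Then $\rho(r_k\xi^1,R_k\xi')/r_k\to\xi^1$, locally uniformly for $\xi^1>0$ and $|\xi'|\le1/2$.

Take $\zeta_2\in C_0^\infty(\{|\xi'|<1/2\})$ with $\int\zeta_2^2=1$. (If $d=1$, omit $\zeta_2$ and $R_k$.) The data $u_{0k}=\varphi(x^1/r_k)\zeta_2(x'/R_k)$ satisfy
$$\|u_{0k}\|^p_{U^{\gamma+2}_{p,\theta}}\le Nr_k^{\theta-d-p+3}R_k^{d-1},$$
as one sees by estimating with a norm of larger integer order. Let $u_k$ be solutions obeying (4.10), and put
$$\bar u_k(t,\xi^1)=\int u_k(r_k^2t,r_k\xi^1,R_k\xi')\,\zeta_2(\xi')\,d\xi' .$$
A change of variables in (4.10) gives
$$\limsup_{k\to\infty}\mathbb E\int_0^{T_1}\!\!\int_F|\bar u_k|^p(\xi^1)^{\theta-d-p}d\xi^1dt\le N\tag{4.11}$$
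for each compact $F\subset\mathbb R_+$, with $N$ independent of $F$. The corresponding bound also holds before averaging in $\xi'$.

After rescaling, each tangential derivative carries a factor $r_k/R_k$ and can be moved onto $\zeta_2$. Hence $\bar u_k$ solves the problem of Step 1, driven by $r_k^{-1}w^1_{r_k^2t}$, up to an error. For each test function this error tends to zero in $L_2(\Omega\times(0,T_1))$.

Now take conditional expectations given the path of this Wiener process. The operation preserves predictability and commutes with its stochastic integral, as one checks on simple processes. It increases neither the error nor (4.11). We may therefore regard all $\bar u_k$ as processes on one Wiener space.

By (4.11), a subsequence converges weakly in $L_p(\Omega\times(0,T_1)\times F)$ for every $F$. The limit is a $(p,\theta-d+1)$-solution on $\mathbb R_+$ with datum $\varphi$. Since $\theta-d+1\le p$, this contradicts Step 1. ∎
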